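\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\df}{\coloneqq}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ul}{\underline{u}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Principal eigenfunctions with rough nonlocal kernels]
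{Principal eigenfunctions on $\Rd$ for elliptic operators with
rough nonlocal kernels: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapostathis, Biswas and Roychowdhury showed that, for three classes of
finite jump kernels, a second order integro-differential operator has a
principal eigenfunction on $\Rd$, and that its generalized principal eigenvalue
is the limit of the Dirichlet ones. We derive all three cases from one pointwise
inequality for supersolutions of a differential operator. The only tools are
the maximum principle and the classical $W^{2,p}$ theory.
The argument needs neither Lipschitz continuity of the diffusion matrix
nor a lower bound on the kernel.
\end{abstract}

\maketitle

\section{Introduction}

The generalized principal eigenvalue of an elliptic operator is the threshold
for the existence of positive supersolutions. Its theory was developed by
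Berestycki--Nirenberg--Varadhan \cite{BNV} in bounded domains, and by
Berestycki--Rossi \cite{BR} in unbounded ones. In $\Rd$, an eigenfunction is
usually constructed from positive solutions in large balls, and the Harnack
inequality supplies the necessary compactness. This note concerns
the corresponding problem for
\begin{equation}\label{E-I}
\cI u(x) \,=\, \trace\bigl(a(x)\nabla^2u(x)\bigr)+b(x)\cdot\nabla u(x)+c(x)u(x)
+\int_{\Rd}\bigl(u(x+z)-u(x)\bigr)\,\nu(x,\D z)\,,
\end{equation}
where the measures $\nu(x,\cdot)$ are finite.

For such operators the Harnack inequality can fail, see
Arapostathis--Caffarelli--Pang--Zheng \cite[Example~1.1]{ACPZ}.
It has been studied by probabilistic methods by Foondun \cite{F} and,
recently, by Chen--Meng \cite{CM}, under a comparability condition on the
jumps from nearby points. The kernels considered here need not satisfy that
condition. For the Dirichlet eigenvalue problem in bounded domains, see
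Arapostathis--Biswas \cite{AB}.

The work closest to ours is that of
Arapostathis--Biswas--Roychowdhury \cite{ABR}. They prove Harnack inequalities
\cite[Theorems~2.1 and~2.2]{ABR}, and then the existence of a principal
eigenfunction in $\Rd$ \cite[Theorem~2.3]{ABR}, in three situations: the kernel
has a bounded density obeying an integral lower bound, or $d=1$, or the
kernel points inwards. Their proof uses the Krylov--Safonov estimates,
It\^o's formula, lower bounds for a killed heat kernel, a further Harnack
theorem for equations whose right-hand side has comparable $L^1$ and $L^\infty$
norms, and the nonlocal Dirichlet eigenvalue theory of \cite{AB}.

We prove these three theorems with none of those tools. A barrier and the
interior gradient estimate show that a nonnegative solution of $\cI u=0$
satisfies, for $x$ in a compact set $K$ and all small $r$,
\begin{equation*}
u(x)\,\le\, C r^{1-d}\min_K u+r^2\sup_{B_r(x)}\cJ u\,,
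\qquad\text{where}\quad \cJ u(x)\,\df\,\int_{\Rd}u(x+z)\,\nu(x,\D z)\,.
\end{equation*}
If the kernel points inwards, the last term can be absorbed. If $d=1$, we
let $r\to0$. If the kernel has a bounded density, then $\cJ u$ is controlled
by a local $L^1$ norm of $u$, and the same pointwise estimate bounds that norm
because $\abs{x}^{1-d}$ is locally integrable.
The lower bound on the kernel, and the Lipschitz continuity of $a$ assumed in
the Harnack inequalities of \cite{ABR}, turn out to be unnecessary.

The individual devices are classical. The use of comparison functions for
Harnack inequalities and isolated singularities goes back to Serrin \cite{S}
and Gilbarg--Serrin \cite{GS}. Maximizing $u$ against a power of the distance
to the boundary is the usual last step in proofs of the Krylov--Safonov
inequality, see for instance Imbert--Silvestre \cite[Section~7]{IS}.
The exhaustion by balls follows \cite{BR,ABR}.

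Section~\ref{S2} contains the pointwise estimate (Lemma~\ref{L1}), the Harnack
inequality (Theorem~\ref{T1}), and the existence theorem (Theorem~\ref{T2}).
Appendix~\ref{App} states the textbook facts that we use and solves the equation
in a ball. We do not revisit Theorem~2.4 or Section~3 of \cite{ABR}.

\section{Existence of a principal eigenfunction}\label{S2}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and
$B_r=B_r(0)$. Equations and differential inequalities hold almost everywhere,
and functions in $\Wl^{2,d}$ are identified with their continuous
representatives. The standing assumptions are those of \cite{ABR}.

\begin{assumption}\label{A1}
The data in \eqref{E-I} are measurable and have the following properties.
\begin{itemize}
\item[(i)] The matrix $a$ is symmetric, positive definite and continuous
on $\Rd$.
\item[(ii)] The functions $b$, $c$ and $\nu(x)\df\nu(x,\Rd)$ are locally bounded.
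\item[(iii)] Each $\nu(x,\cdot)$ is a nonnegative Borel measure, and for some
nondecreasing function $\gamma>0$ we have
$\supp\nu(x,\cdot)\subset\bar B_{\gamma(R)}$ whenever $x\in B_R$.
\end{itemize}
\end{assumption}

For a domain $D\subset\Rd$, let
\begin{equation*}
\begin{aligned}
\lambda(\cI,D)\,\df\,\sup\bigl\{\lambda\in\RR\,\colon\,
&\exists\,\phi\in C(\Rd)\cap\Wl^{2,d}(D)\text{ with }\phi\ge0\text{ in }\Rd,\\
&\phi>0\text{ and }\cI\phi+\lambda\phi\le0\text{ in }D\bigr\}\,,
\end{aligned}
\end{equation*}
and set $\lambda_1(\cI)\df\lambda(\cI,\Rd)$. By definition, $\lambda(\cI,D)$
does not increase when $D$ is enlarged. We ask whether
$\lambda(\cI,B_R)$ tends to $\lambda_1(\cI)$, and whether $\lambda_1(\cI)$ has
a positive eigenfunction.

\begin{definition}[\cite{ABR}]\label{D1}
The kernel $\nu$ \emph{points inwards} in a bounded domain $D$ if
$x+\supp\nu(x,\cdot)\subset D$ for all $x$ in some open neighborhood of $\bar D$.
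\end{definition}

We answer both questions under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] For each $R>0$ there is a constant $M(R)$ such that
$\nu(x,\D z)\le M(R)\,\D z$ for all $x\in B_R$.
\item[(H2)] $d=1$.
\item[(H3)] $\Rd$ is the union of bounded domains $D_1\subset D_2\subset\dotsb$,
in each of which $\nu$ points inwards.
\end{itemize}

\begin{remark}
Hypotheses (H2) and (H3) are the same as in \cite{ABR}, while (H1) is weaker.
In \cite{ABR} the density $g(x,z)$ must also satisfy
$\inf_{x\in B_R}\int_{B_{\gamma(R)}}g(y,x-y)\,\D y>0$ for every $R$.
As noted there, this excludes
$g(x,z)=\Ind_{B_{2\abs{x}}\setminus B_{\abs{x}}}(x+z)$, which (H1) allows.
\end{remark}

The two lemmas that follow involve only the differential operator
\begin{equation}\label{E-L}
Lu\,\df\,\trace(a\nabla^2u)+b\cdot\nabla u-mu\,,
\end{equation}
where $m\ge0$ is a constant. By a \emph{supersolution} in $\Omega$ we mean a
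function $u\in\Wl^{2,d}(\Omega)$ with $u\ge0$ and $Lu\le0$.
Constants may depend on the operator and on the sets fixed in each
statement, but never on $u$. The labels (E1)--(E3) refer to the classical facts
listed in Appendix~\ref{App}.

\begin{lemma}\label{L1}
Let $K$ be a compact subset of a bounded domain $\Omega$. There exist
$C,\delta>0$ with the following property. If $u$ is a supersolution in
$\Omega$, and $-Lu\le 2mu+F$ in $B_r(x)$ for some $x\in K$, $r\in(0,\delta]$ and
constant $F\ge0$, then
\begin{equation}\label{E-key}
u(x)\,\le\, Cr^{1-d}\min_K u+r^2F\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a connected compact set $K'\subset\Omega$ whose interior contains $K$, and
write $\ul(y,s)\df\min_{\bar B_s(y)}u$.

\smallskip\noindent\textbf{Step 1.}
We show that, for a suitable $\delta$,
\begin{equation}\label{E-ball}
\ul(y,s)\,\le\, Cs^{1-d}\min_K u\qquad\text{for all } y\in K',\ 0<s\le\delta\,.
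\end{equation}
For $0<\abs{\xi}\le1$, let $\Phi(\xi)=\abs{\xi}^{1-d}-1$ if $d\ge2$, and
$\Phi(\xi)=(1-\abs{\xi})^2$ if $d=1$. Then $\Delta\Phi$ equals
$(d-1)\abs{\xi}^{-d-1}$ or $2$, respectively, so in both cases
\begin{equation}\label{E-Phi}
\abs{\Phi}+\abs{\nabla\Phi}+\abs{\nabla^2\Phi}\,\le\, C\,\Delta\Phi\,.
\end{equation}
Substitute $z=y+\rho\,a(y)^{1/2}\xi$. Since $a$ is continuous, the coefficients
of $\rho^2L$ in the variable $\xi$ tend to those of $\Delta$ as $\rho\to0$,
uniformly for $y\in K'$ and $\abs{\xi}\le1$. By \eqref{E-Phi}, we can fix $\rho$
so that, for every $y\in K'$, the ellipsoid $E_y\df\{z\colon\abs{\xi}<1\}$ has
closure in $\Omega$, and $\Phi_y(z)\df\Phi(\xi)$ satisfies $L\Phi_y\ge0$ in
$E_y\setminus\{y\}$. Choose $\delta\le1$ so that $K'$ contains the closed
$\delta$-neighborhood of $K$, and $\abs{\xi}\le\frac12$ on $\bar B_{2\delta}(y)$
for every $y\in K'$.

We have $\Phi_y=0$ on $\partial E_y$, and $\Phi_y\le C_1s^{1-d}$ on
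$\partial B_s(y)$ for some $C_1\ge1$. The maximum principle therefore gives
$\ul(y,s)\,\Phi_y\le C_1s^{1-d}u$ in $E_y\setminus\bar B_s(y)$.
Since $\Phi\ge\frac14$ for $\abs{\xi}\le\frac12$, we obtain
\begin{equation}\label{E-grow}
\ul(y,s)\,\le\,4C_1s^{1-d}\,\ul(y,2\delta)\,.
\end{equation}
In particular, $\ul(y,2\delta)\le\ul(y',\delta)\le C\,\ul(y',2\delta)$ whenever
$y,y'\in K'$ and $\abs{y-y'}\le\delta$. Any two points of the connected compact
set $K'$ are joined by a bounded number of such steps. Hence
$\ul(y,2\delta)\le C\min_Ku$, and \eqref{E-ball} follows from \eqref{E-grow}.

\smallskip\noindent\textbf{Step 2.}
We may assume that $u(x)>r^2F$. Let $y$ maximize $(r-\abs{y-x})^d\,u(y)$ over
$\bar B_r(x)$, and put $2s\df r-\abs{y-x}$. Then $0<2s\le r$, and
\begin{equation}\label{E-max}
u(x)\,\le\,(2s/r)^d\,u(y)\,,\qquad u\,\le\,2^du(y)\quad\text{in }B_s(y)\,.
\end{equation}
Since $s^2F\le u(x)\le u(y)$, we also have $s^2\abs{Lu}\le Cu(y)$ in $B_s(y)$.
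By the gradient estimate \eqref{E-grad}, $\abs{\nabla u}\le Cu(y)/s$ in
$B_{s/2}(y)$. Thus $u(y)\le2\,\ul(y,\theta s)$ for a constant
$\theta\in(0,\frac12)$. Now \eqref{E-ball} and \eqref{E-max} yield
\begin{equation*}
u(x)\,\le\, C\,(s/r)^d\,s^{1-d}\min_Ku\,\le\, Cr^{1-d}\min_Ku\,.\qedhere
\end{equation*}
\end{proof}

By linearity, the case $F=0$ of Lemma~\ref{L1} implies a weak Harnack inequality
with exponent one. For Lipschitz $a$ this inequality follows from
\cite[Theorem~8.18]{GT}, and for continuous $a$ it is closely related to the
Green function estimates of Bauman \cite{Ba} and Escauriaza \cite{E}.
We claim no novelty for the statement.

\begin{lemma}\label{L2}
Let $d\ge2$, and let $K$ be a compact subset of a ball $\Omega$. Then
$\int_Ku\le C\min_Ku$ for every supersolution $u$ in $\Omega$.
\end{lemma}

\begin{proof}
Shrinking $\Omega$, we may assume that $u\in C(\bar\Omega)$ and
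$f\df-Lu\in L^d(\Omega)$. For a Borel set $A\subset\Omega$, use (E2) to solve
$-Lu_A=f\Ind_A$ in $\Omega$ with $u_A=0$ on $\partial\Omega$. By (E1),
\begin{equation}\label{E-uA}
0\,\le\, u_A\,\le\, u\,,\qquad \sup_\Omega u_A\,\le\, C\norm{f}_{L^d(A)}\,.
\end{equation}
Fix $y\in K$. By linearity and \eqref{E-uA}, $\mu(A)\df u_A(y)$ is a measure
on $\Omega$ of total mass at most $u(y)$.

Given $x\in K$, put $r_j\df2^{-j}\delta$ and
$A_j\df B_{2r_j}(x)\setminus B_{r_j}(x)$, with $\delta$ as in Lemma~\ref{L1}.
Again by \eqref{E-uA},
\begin{equation*}
u\,=\,v+\sum_{j\ge1}u_{A_j}\,,\qquad\text{where } v\,\df\, u-u_{B_\delta(x)}\,.
\end{equation*}
Every term is a supersolution in $\Omega$. Moreover, $Lv=0$ in $B_\delta(x)$, and
$Lu_{A_j}=0$ in $B_{r_j}(x)$. Applying Lemma~\ref{L1} with $F=0$ to each term,
we get
\begin{equation*}
u(x)\,\le\, Cv(y)+C\sum_{j\ge1}r_j^{1-d}\mu(A_j)
\,\le\, Cu(y)+C\int_\Omega\abs{x-z}^{1-d}\,\mu(\D z)\,.
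\end{equation*}
The measure $\mu$ does not depend on $x$, so integration over $x\in K$ gives
$\int_Ku\le Cu(y)$.
\end{proof}

We return to the nonlocal operator. A \emph{nonnegative solution} in $\Omega$
is a Borel function $u\colon\Rd\to[0,\infty)$ that belongs to
$\Wl^{2,d}(\Omega)$ and satisfies the equation there.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded domain, let $D\Subset D'\subset\Omega$ be nonempty
open sets, and let $S\subset\Omega$ be a compact set such that
$x+\supp\nu(x,\cdot)\subset S$ for all $x\in D'$. Assume one of the following:
\begin{itemize}
\item[(i)] $\Omega$ is a ball, and $\nu(x,\D z)\le M\,\D z$ for some $M$ and
all $x\in D'$;
\item[(ii)] $d=1$;
\item[(iii)] $S=\bar D$.
\end{itemize}
Then for each $\Lambda\ge0$ there is a constant $C$ such that
\begin{equation*}
\sup_D u\,\le\, C\inf_D u
\end{equation*}
for every nonnegative solution of $\cI u+\lambda u=0$ in $\Omega$ with
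$\abs{\lambda}\le\Lambda$.
\end{theorem}

\begin{proof}
Take $m\df\Lambda+\sup_\Omega\abs{c-\nu}$ in \eqref{E-L}. The equation reads
\begin{equation}\label{E-P}
-Lu\,=\,(m+c-\nu+\lambda)u+\cJ u\,,
\end{equation}
so $0\le-Lu\le2mu+\cJ u$ in $\Omega$. Let $N\df\sup_{x\in D'}\nu(x)$ and
$F\df\sup_{D'}\cJ u$. Then $F\le N\max_Su<\infty$.
Lemma~\ref{L1}, with $K=\bar D\cup S$, shows that
\begin{equation}\label{E-three}
\sup_Du\,\le\, Cr^{1-d}\inf_Du+r^2F
\qquad\text{for } 0<r\le r_0\df\min\{\delta,\operatorname{dist}(D,\partial D')\}\,.
\end{equation}
In case (ii), let $r\to0$. In case (iii) we have $F\le N\sup_Du$, and it
suffices to choose $r$ with $Nr^2\le\frac12$. In case (i) we may assume that
$d\ge2$. Then $F\le M\int_Su\le C\inf_Du$ by Lemma~\ref{L2}, and we take $r=r_0$.
\end{proof}

\begin{remark}\label{R-sets}
Under (H1) or (H2), Theorem~\ref{T1} applies with
\begin{equation*}
D=B_R\,,\quad D'=B_{3R/2}\,,\quad S=\bar B_{3R/2+\gamma(2R)}\,,\quad
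\Omega=B_{2R+\gamma(2R)}\,.
\end{equation*}
This contains \cite[Theorem~2.1]{ABR}, where the equation is imposed in the
ball of radius $2\max\{2R,\gamma(2R+\gamma(2R))\}$.
If $\nu$ points inwards in $D$, then case (iii) applies with any bounded domain
$\Omega\Supset D$. This contains \cite[Theorem~2.2]{ABR}.
\end{remark}

We can now prove the main result, which contains \cite[Theorem~2.3]{ABR}.
One limiting argument gives both of its parts.

\begin{theorem}\label{T2}
Suppose that Assumption~\ref{A1} and one of \textup{(H1)--(H3)} hold.
\begin{itemize}
\item[(a)] We have $\lim_{R\to\infty}\lambda(\cI,B_R)=\lambda_1(\cI)$.
Also, $\lim_{n\to\infty}\lambda(\cI,D_n)=\lambda_1(\cI)$ for every increasing
sequence of bounded domains $D_n$ whose union is $\Rd$.
\item[(b)] For every real $\lambda\le\lambda_1(\cI)$, the equation
$\cI\varphi+\lambda\varphi=0$ has a positive solution in $\Rd$ which belongs to
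$\Wl^{2,p}(\Rd)$ for all $p<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By monotonicity, $\hat\lambda\df\lim_{R\to\infty}\lambda(\cI,B_R)$ exists and
$\hat\lambda\ge\lambda_1(\cI)$. Every ball lies in some $D_n$, and every $D_n$
lies in some ball, so $\lambda(\cI,D_n)\to\hat\lambda$ as well.
It suffices to construct $\varphi$ as in (b) for every real
$\lambda\le\hat\lambda$. Indeed, such a $\varphi$ is admissible in the definition
of $\lambda_1(\cI)$, and so $\hat\lambda\le\lambda_1(\cI)$ follows.

Put $\lambda_n\df\lambda-\frac1n$, so that $\lambda_n<\lambda(\cI,B_{n+1})$.
Lemma~\ref{LA} provides a nonnegative solution $u_n$ of
$\cI u_n+\lambda_nu_n=0$ in $B_n$ with $u_n(0)=1$. Apply Theorem~\ref{T1} as in
Remark~\ref{R-sets}, taking for $D$ a large ball under (H1) or (H2), and a large
$D_k$ under (H3). For each compact set $K$ we obtain a constant $C_K$ such that
\begin{equation*}
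C_K^{-1}\,\le\, u_n\,\le\, C_K\quad\text{on } K\,,\quad\text{for all large } n\,.
\end{equation*}
By Assumption~\ref{A1}, the functions $\cJ u_n$, and hence $Lu_n$ (with $m=0$),
are also bounded on each compact set, uniformly for large $n$. By (E3), a
subsequence of $u_n$ converges locally uniformly, and weakly in
$\Wl^{2,p}(\Rd)$ for all $p<\infty$, to a positive function $\varphi$.
Along this subsequence $\cJ u_n\to\cJ\varphi$ locally uniformly, again by
Assumption~\ref{A1}. Therefore $\cI\varphi+\lambda\varphi=0$ in $\Rd$.
\end{proof}

\begin{remark}
One always has $\lambda_1(\cI)<\infty$, so (b) includes
$\lambda=\lambda_1(\cI)$ whenever $\lambda_1(\cI)>-\infty$. To check this, take
$m=\sup_{B_2}\abs{c-\nu}$, and let $w$ solve $-Lw=\Ind_{B_1}$ in $B_2$ with zero
boundary values. Then $w>0$ in $B_2$ by (E1). If $\phi>0$ and
$\cI\phi+\lambda\phi\le0$ in $\Rd$ with $\lambda>0$, then $-L\phi\ge\lambda\phi$
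in $B_2$. Hence $\phi\ge\lambda(\min_{\bar B_1}\phi)\,w$, and
$\lambda\le1/\min_{\bar B_1}w$.
\end{remark}

\appendix
\section{The Dirichlet problem and interior estimates}\label{App}

Let $L$ be as in \eqref{E-L}, and let $U$ be a bounded open set. The following
facts from Gilbarg--Trudinger \cite{GT} are the only results on elliptic
equations that we use without proof. For $d=1$ they are elementary properties of
linear ordinary differential equations.

\begin{itemize}
\item[(E1)] \emph{Maximum principles} \cite[Theorems~9.1 and~9.6]{GT}.
If $w\in\Wl^{2,d}(U)\cap C(\bar U)$, then
\begin{equation*}
\sup_Uw\,\le\,\sup_{\partial U}w^++C\norm{(Lw)^-}_{L^d(U)}\,.
\end{equation*}
A nonnegative supersolution in a domain is either positive or identically zero.

\item[(E2)] \emph{Solvability} \cite[Corollary~9.18]{GT}.
Let $B$ be a ball and $p=\max\{d,2\}$. For $f\in L^p(B)$ and
$h\in C(\partial B)$, there is a unique $w\in\Wl^{2,p}(B)\cap C(\bar B)$ with
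$-Lw=f$ in $B$ and $w=h$ on $\partial B$.

\item[(E3)] \emph{Interior estimates} \cite[Theorem~9.11 and Lemma~9.16]{GT}.
If $w\in\Wl^{2,d}(U)$, and $w$ and $Lw$ are bounded, then for $1<p<\infty$ and
$U'\Subset U$ we have $w\in W^{2,p}(U')$ and
\begin{equation*}
\norm{w}_{W^{2,p}(U')}\,\le\,
C\bigl(\norm{w}_{L^\infty(U)}+\norm{Lw}_{L^\infty(U)}\bigr)\,.
\end{equation*}
\end{itemize}

The constant in (E3) depends on $L$ only through the ellipticity constant, the
bounds on the coefficients, and the modulus of continuity of $a$. None of these
deteriorates when a ball of radius $s\le1$ is rescaled to unit size. Taking
$p>d$ and using Morrey's embedding, we thus have
\begin{equation}\label{E-grad}
s\,\norm{\nabla w}_{L^\infty(B_{s/2}(y))}\,\le\,
C\bigl(\norm{w}_{L^\infty(B_s(y))}+s^2\norm{Lw}_{L^\infty(B_s(y))}\bigr)\,,
\end{equation}
with one constant for all balls $B_s(y)$, $s\le1$, in a given bounded set.

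Positive solutions of the nonlocal equation in a ball come from the usual
monotone iteration.

\begin{lemma}\label{LA}
If $\lambda<\lambda(\cI,B_{R+1})$, then $\cI u+\lambda u=0$ has a nonnegative
solution in $B_R$ with $u\in C(\Rd)$ and $u(0)=1$.
\end{lemma}

\begin{proof}
Take $m\df\abs{\lambda}+\sup_{B_R}\abs{c-\nu}$, and let $Pu$ denote the
right-hand side of \eqref{E-P}. The linear map $P\colon C(\Rd)\to L^\infty(B_R)$
preserves order. By the definition of $\lambda(\cI,B_{R+1})$, there is a
nonnegative $\phi\in C(\Rd)\cap W^{2,d}(B_R)$, positive on $\bar B_R$, with
$-L\phi\ge P\phi$ in $B_R$. Starting from $v_0=\phi$, use (E2) to solve
\begin{equation*}
-Lv_{k+1}\,=\,Pv_k\quad\text{in }B_R\,,\qquad
v_{k+1}\,=\,\phi\quad\text{in }\Rd\setminus B_R\,.
\end{equation*}
By (E1) and induction, $0\le v_{k+1}\le v_k$. Let $u\df\lim_kv_k$.
Dominated convergence gives $Pv_k\to Pu$ in $L^d(B_R)$. Applying (E1) to the
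differences $v_k-v_l$, we see that $v_k\to u$ uniformly. By (E3),
$u\in\Wl^{2,d}(B_R)$ and $-Lu=Pu\ge0$, which is the required equation.
Since $u=\phi>0$ on $\partial B_R$, the strong maximum principle gives
$u(0)>0$, and we divide by this number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
A.~Arapostathis and A.~Biswas,
\emph{Risk-sensitive control for a class of diffusions with jumps},
arXiv:1910.05004.

\bibitem{ABR}
A.~Arapostathis, A.~Biswas, and P.~Roychowdhury,
\emph{Generalized principal eigenvalues on $\Rd$ of second order elliptic
operators with rough nonlocal kernels}, arXiv:2010.12952.

\bibitem{ACPZ}
A.~Arapostathis, L.~Caffarelli, G.~Pang, and Y.~Zheng,
\emph{Ergodic control of a class of jump diffusions with finite L\'evy measures
and rough kernels}, arXiv:1801.07669.

\bibitem{Ba}
P.~Bauman,
\emph{Positive solutions of elliptic equations in nondivergence form and their
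adjoints}, Ark. Mat. \textbf{22} (1984), 153--173.

\bibitem{BNV}
H.~Berestycki, L.~Nirenberg, and S.~R.~S.~Varadhan,
\emph{The principal eigenvalue and maximum principle for second-order elliptic
operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994), 47--92.

\bibitem{BR}
H.~Berestycki and L.~Rossi,
\emph{Generalizations and properties of the principal eigenvalue of elliptic
operators in unbounded domains}, Comm. Pure Appl. Math. \textbf{68} (2015),
1014--1065.

\bibitem{CM}
Z.-Q.~Chen and X.~Meng,
\emph{Harnack inequalities and H\"older regularities for non-local operators
with diffusive components}, arXiv:2612.12972.

\bibitem{E}
L.~Escauriaza,
\emph{Bounds for the fundamental solution of elliptic and parabolic equations in
nondivergence form}, Comm. Partial Differential Equations \textbf{25} (2000),
821--845.

\bibitem{F}
M.~Foondun,
\emph{Harmonic functions for a class of integro-differential operators},
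arXiv:0812.2082.

\bibitem{GS}
D.~Gilbarg and J.~Serrin,
\emph{On isolated singularities of solutions of second order elliptic
differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{IS}
C.~Imbert and L.~Silvestre,
\emph{Estimates on elliptic equations that hold only where the gradient is
large}, arXiv:1306.2429.

\bibitem{S}
J.~Serrin,
\emph{On the Harnack inequality for linear elliptic equations},
J. Analyse Math. \textbf{4} (1955/56), 292--308.

\end{thebibliography}

\end{document}
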